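\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\hol}{\mathfrak{h}}
\newcommand{\p}{\partial}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\begin{document}
\title{Compact Para-Hypercomplex Surfaces with Non-Generic Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to finite covers, which classes of compact complex surfaces contain para-hypercomplex surfaces whose Obata holonomy algebra is smaller than $\mathfrak{gl}(2,\R)$. In particular, K3 surfaces and Inoue surfaces of type $S^0$ do not occur. This proves, for every non-generic holonomy algebra, the conjecture of Davidov, Grantcharov, Mushkarov and Yotov that surfaces of type $S^0$ are not para-hyperhermitian. The main tool is a rotation number for the circle of foliations defined by the structure. The case of generic holonomy is left open.
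\end{abstract}

\section{Compact para-hypercomplex surfaces}

A para-hypercomplex structure on a connected complex surface $(M,I)$ is a smooth endomorphism $S$ of $TM$ with
\[
S^2=1,\qquad SI=-IS,
\]
whose two eigen-distributions are integrable. There is a unique torsion-free connection $\nabla$ with $\nabla I=\nabla S=0$ \cite{An}, which we call the Obata connection.

Put $E=\ker(S-1)$. Then $TM=E\oplus IE=E\otimes\C$, where $I$ is multiplication by $i$ and $S$ is conjugation. The plane fields
\[
E_t=e^{it}E,\qquad t\in\R,
\]
are parallel, and hence integrable. The holonomy algebra $\hol$ of $\nabla$ is a subalgebra of $\mathfrak{gl}(E_p)\cong\mathfrak{gl}(2,\R)$. We call the holonomy \emph{generic} if $\hol=\mathfrak{gl}(2,\R)$. Let $\rho$ be the curvature form of the real line bundle $\Lambda^2E$. It vanishes exactly when $\hol\subset\mathfrak{sl}(2,\R)$.

A para-hyperhermitian structure is a para-hypercomplex structure together with a metric, necessarily of signature $(2,2)$, for which $I$ and $S$ are skew. Such a metric amounts to a nowhere vanishing section of $\Lambda^2E^*$, so one exists on a cover of degree at most two. The section extends complex-bilinearly to a $(2,0)$-form $\Omega$. The Lee form $\theta$ is given by $d\Omega=\theta\wedge\Omega$, and $\rho=-d\theta$. The structure is para-hyperk\"ahler if $\theta=0$, and locally conformally para-hyperk\"ahler if $\rho=0$.

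In definite signature the Lee form of a compact hyperhermitian four-manifold is closed, and this leads to Boyer's classification \cite{Boy}. In split signature it need not be closed, and the known restrictions are the following.

\begin{prop}[\cite{DGMY}, \cite{Ka}]\label{known}
A compact para-hyperhermitian surface is a torus, a K3 surface, a primary Kodaira surface, a Hopf surface, an Inoue surface of type $S^0$ or $S^\pm$, or a minimal properly elliptic surface with odd $b_1$. If it is para-hyperk\"ahler, then it is a torus or a primary Kodaira surface.
\end{prop}

No example is known on a K3 surface or on a surface of type $S^0$. Davidov, Grantcharov, Mushkarov and Yotov \cite{DGMY} conjectured that there is none of type $S^0$. These surfaces are solvmanifolds, and left-invariant structures on them are excluded by the classification of Bla\v zi\'c and Vukmirovi\'c \cite{BV}. The results of \cite{DGMY} also exclude structures with $\Omega$ left-invariant and structures with $\rho=0$. We shall prove:

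\begin{theorem}\label{main}
Let $M$ be a K3 surface or an Inoue surface of type $S^0$.
\begin{itemize}
\item[(A)] $M$ has no para-hypercomplex structure with non-generic holonomy.
\item[(B)] If $M$ is of type $S^0$, then it has no para-hypercomplex structure with $\rho\wedge\rho\equiv0$, whatever the holonomy.
\end{itemize}
\end{theorem}

\begin{cor}\label{class}
A compact para-hypercomplex surface with non-generic holonomy is finitely covered by a torus, a primary Kodaira surface, a Hopf surface, an Inoue surface of type $S^+$, or a minimal properly elliptic surface with odd $b_1$. Each of these five classes contains examples.
\end{cor}

\noindent{\bf Remarks}
\begin{itemize}
\item[(i)] Part (B) contains the earlier results on $S^0$. If $\Omega$ is left-invariant, then so is $\theta$. The exact form $\rho\wedge\rho$ is then a constant multiple of the volume form, and so it vanishes.
\item[(ii)] The theorem falls short of the full conjecture. It does not exclude a structure on $S^0$ for which $\hol=\mathfrak{gl}(2,\R)$ and $\rho\wedge\rho$ takes both signs.
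\end{itemize}

In Section 2 we write the integrability conditions in holomorphic coordinates and deal with K3 surfaces. In Section 3 we prove (B), and reduce (A) to structures which preserve the foliation of the Inoue surface by copies of $\C$. This is the main case. Section 4 introduces the rotation number needed for it, and the proof is completed in Section 5. Examples are given in Section 6.

\section{The structure equations and the holonomy}

Let $(w,z)$ be local holomorphic coordinates. As $S$ is antilinear, we can write
\begin{equation}\label{matrix}
dw\circ S=a\,d\bar w+b\,d\bar z,\qquad dz\circ S=c\,d\bar w+f\,d\bar z,\qquad
A=\begin{pmatrix}a&b\\c&f\end{pmatrix}.
\end{equation}
The condition $S^2=1$ says that $A\bar A=1$. Hence locally $\det A=e^{2i\varphi}$ with $\varphi$ real.

\begin{lemma}\label{local}
We have
\begin{equation}\label{dbar}
a_{\bar z}=b_{\bar w},\qquad c_{\bar z}=f_{\bar w},\qquad \rho=2i\,\p\bar\p\varphi .
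\end{equation}
Every parallel complex line subbundle of $TM$ is holomorphic. At every point the kernel of $\rho$ is $S$-invariant.
\end{lemma}

\pf Let $\sigma$ be a holomorphic one-form, and let $X,Y$ be of type $(1,0)$. Since $\nabla$ is torsion-free and preserves types,
\[
(\nabla_{\bar X}\sigma)(Y)=d\sigma(\bar X,Y)+(\nabla_Y\sigma)(\bar X)=0 .
\]
Thus $\nabla^{0,1}=\bar\p$, and parallel complex subbundles are holomorphic. Moreover
\[
d(\sigma\circ S)(\bar X,\bar Y)=(\nabla_{\bar X}\sigma)(S\bar Y)-(\nabla_{\bar Y}\sigma)(S\bar X)=0 .
\]
Taking $\sigma=dw$ and $\sigma=dz$ gives the first two equations.

The form $\Omega=e^{-i\varphi}dw\wedge dz$ satisfies $S^*\Omega=\bar\Omega$, so it is real on $E$. Therefore $\nabla\Omega=\theta\otimes\Omega$ for a real one-form $\theta$, and $\theta^{0,1}=-i\bar\p\varphi$. This gives $\theta=i\p\varphi-i\bar\p\varphi$ and $\rho=-d\theta=2i\p\bar\p\varphi$.

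Finally, let $X,Y\in E_t$ and $Z\in IE_t$. In the Bianchi identity
\[
R(X,Y)Z=-R(Y,Z)X-R(Z,X)Y
\]
the left side lies in $IE_t$ and the right side in $E_t$, so both vanish. As $R(X,Y)$ is complex linear, it is zero. Hence $\rho$ vanishes on every $E_t$. Taking $t=0,\pi/2,\pi/4$, we find that $q(u,v)=\rho(u,Iv)$ is a symmetric form on $E$, and that
\[
\rho(u+Iv,u'+Iv')=q(u,v')-q(v,u').
\]
So $\ker\rho=(\ker q)\otimes\C$, which is $S$-invariant.\fin

The last computation is the split-signature form of the fact that the differential of the Lee form is an anti-self-dual Maxwell field \cite{Boy,Du}.

\begin{lemma}\label{hol}
If the holonomy is not generic, then either $\rho=0$, or a cover of $M$ of degree at most two has a parallel complex line subbundle of its tangent bundle.
\end{lemma}

\pf Suppose that $\rho\not\equiv0$. The only proper non-solvable subalgebra of $\mathfrak{gl}(2,\R)$ is $\mathfrak{sl}(2,\R)$, so $\hol$ is solvable. It does not consist of scalars. Otherwise $R(X,Y)=\frac12\rho(X,Y)\,\mathrm{Id}$, and the Bianchi identity for three independent vectors gives $\rho=0$.

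By Lie's theorem $\hol$ preserves a complex line in $E_p\otimes\C$. Since it contains a non-scalar element, it preserves at most two. The holonomy group normalises $\hol$, and therefore permutes these lines.\fin

\begin{prop}\label{K3}
A K3 surface has no para-hypercomplex structure with non-generic holonomy.
\end{prop}

\pf The surface is simply connected. If $\rho=0$, then $\Lambda^2E^*$ has a non-zero parallel section. The structure is then para-hyperk\"ahler, contrary to Proposition \ref{known}.

Otherwise Lemmas \ref{local} and \ref{hol} give a holomorphic line subbundle $L\subset TM$. Bott's vanishing theorem \cite{Bott} says that the normal bundle $N=TM/L$ of this holomorphic foliation has $c_1(N)^2=0$. As $c_1(M)=0$, we get $c_2(M)=-c_1(N)^2=0$. But $c_2(M)=24$.\fin

\section{Inoue surfaces}

Take a matrix in $SL(3,\Z)$ with eigenvalues $\alpha>1$, $\beta$, $\bar\beta$, where $\beta\notin\R$. Thus $\alpha|\beta|^2=1$. Its eigenvectors identify $\Z^3$ with a lattice $\Lambda\subset\R\times\C$ which is preserved by
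\[
\gamma(w,z)=(\alpha w,\beta z).
\]
Let $\HH$ be the upper half-plane, with coordinate $w=x+iy$. The surface of type $S^0$ is the quotient $M$ of $\HH\times\C$ by the group generated by $\gamma$ and the translations in $\Lambda$. Inoue \cite{In} proved that $M$ contains no compact curves. We denote by $V$ and $W$ the complex line subbundles of $TM$ tangent to the factors $\C$ and $\HH$ respectively.

We shall use four elementary facts.
\begin{itemize}
\item[(a)] No positive power of $\beta$ is real. Otherwise $\beta^k$ would be a double root of a monic integer cubic, and hence an integer. But $0<|\beta|<1$.

\item[(b)] Every double cover of $M$ is covered by the surface of type $S^0$ defined by $2\Lambda$ and $\gamma^2$, because a subgroup of index two contains all squares.

\item[(c)] The projections of $\Lambda$ to $\R$ and to $\C$ are dense. Indeed, their closures are non-zero groups preserved by the contractions $\alpha^{-1}$ and $\beta$. So they are not discrete, and $\beta$ preserves no real line. A smooth $\Lambda$-invariant function is bounded on each plane $\{w\}\times\C$. If it is harmonic in $z$, then by Liouville's theorem and density it depends only on $y$.

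\item[(d)] Let $u:\HH\times\C\to S^1$ be smooth and $\Lambda$-invariant, with $(u\circ\gamma)/u$ constant. Then $u=e^{2i\chi}$ with $\chi$ real and $\Lambda$-invariant. Indeed, the periods of $\chi$ form a $\gamma$-invariant homomorphism $\Lambda\to\R$, and $1$ is not an eigenvalue of $\gamma$.
\end{itemize}

Suppose that $M$ has a para-hypercomplex structure. The entries of $A$ in (\ref{matrix}) are then $\Lambda$-invariant functions on $\HH\times\C$, and
\begin{equation}\label{equiv}
a\circ\gamma=a,\qquad b\circ\gamma=\frac{\alpha}{\bar\beta}\,b,\qquad
c\circ\gamma=\frac{\beta}{\alpha}\,c,\qquad f\circ\gamma=\frac{\beta}{\bar\beta}\,f .
\end{equation}
Let $m(y)$ be the mean of $f$ over the three-torus $\{\mathrm{Im}\,w=y\}/\Lambda$. The equation $f_{\bar w}=c_{\bar z}$ shows that $m$ is constant, and (\ref{equiv}) gives $m(\alpha y)=(\beta/\bar\beta)\,m(y)$. Hence
\begin{equation}\label{mean}
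m\equiv0 .
\end{equation}

\begin{prop}\label{null}
The form $\rho\wedge\rho$ does not vanish identically. In particular $\rho\not\equiv0$.
\end{prop}

\pf Suppose that $\rho\wedge\rho\equiv0$. Then the real $(1,1)$-form $\rho$ is semi-definite at each point. Let $U_+$ and $U_-$ be the open sets where it is non-zero and, respectively, semi-positive and semi-negative. It vanishes on their boundaries. So the form $\rho_\pm$, equal to $\rho$ on $U_\pm$ and to zero elsewhere, is Lipschitz, and $d\rho_\pm=0$ almost everywhere.

We pair these forms with the standard exact semi-positive form on $M$,
\[
\sigma=y^{-2}dx\wedge dy=d(dx/y)
\]
(compare \cite{HL}). Stokes' theorem gives $\int_M\rho_\pm\wedge\sigma=0$, and each integrand has a fixed sign. Thus $\rho\wedge\sigma=0$, which by (\ref{dbar}) means that $\varphi_{z\bar z}=0$.

By (\ref{equiv}) we have $\det A\circ\gamma=(\beta/\bar\beta)\det A$. Facts (d) and (c) now show that $\varphi=\varphi(y)$, and so $\rho=\varphi''\,dx\wedge dy$. The difference $\varphi(\alpha y)-\varphi(y)$ is a non-zero constant, so $\varphi$ is not an affine function.

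Choose an interval on which $\varphi''\neq0$. Over it $\ker\rho=V$, so $V$ is $S$-invariant by Lemma \ref{local}, and $b=0$. Then $a_{\bar z}=0$, and $a$ depends only on $y$ by (c). Since $af=e^{2i\varphi}$, the function $f$ is non-zero there and depends only on $y$. This contradicts (\ref{mean}).\fin

\begin{lemma}\label{reduce}
If $TM$ has a parallel complex line subbundle, then $SV=V$.
\end{lemma}

\pf The only holomorphic line subbundles of $TM$ are $V$ and $W$. This is known (see \cite{Br}), and the argument is short. A holomorphic line subbundle $L\neq V$ is nowhere equal to $V$, as $M$ has no curves. So it is spanned by $\p_w+g\,\p_z$, with $g$ holomorphic and $\Lambda$-invariant. By (c) $g$ is constant, and invariance under $\gamma$ forces $g=0$.

If $L$ is parallel, then so is $SL$, and both are holomorphic. Hence $S$ preserves $V$, or preserves $W$, or interchanges them.

Suppose that $SW=W$. Then $c=0$, $|f|=1$ and $f_{\bar w}=0$. So $f$ does not depend on $w$, and by (c) it is constant. This contradicts (\ref{mean}).

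Suppose that $S$ interchanges $V$ and $W$. Then $a=f=0$ and $b\bar c=1$. From $c_{\bar z}=0$ we see that $c$, and hence $b$, depends only on $y$. As $b_{\bar w}=0$, it follows that $b$ is a non-zero constant. This contradicts (\ref{equiv}).\fin

\section{Rotation numbers}

If $SV=V$, then $E_t\cap V$ is a line field on each plane $\{w\}\times\C$. We want to show that its asymptotic direction does not depend on $y$, although $\gamma$ rotates it. Asymptotic directions need not vary continuously with the line field, so their jumps have to be controlled. In this section we adapt the classical rotation number, and Duff's comparison of rotated vector fields \cite{Duff}, to this purpose.

We use two standard consequences of Poincar\'e--Bendixson theory for a smooth unit vector field on the plane.
\begin{itemize}
\item[(P1)] Every orbit is an injective proper curve.
\item[(P2)] A curve which is everywhere transverse to the field meets each orbit at most once.
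\end{itemize}

Let $\vartheta$ be a smooth $\Lambda$-invariant real function on $\R\times\C$, with coordinates $(x,z)$. We regard $e^{i\vartheta}$ as a unit vector field tangent to the planes $\{x\}\times\C$. Let $z_p(s)$ be the $z$-coordinate of its orbit starting at $p$. For $s>0$ let $\Theta_p(s)$ be the continuous branch of
\[
\arg\big(z_p(s)-z_p(0)\big)
\]
which tends to $\vartheta(p)$ as $s\to0$. Define
\[
r(\vartheta)=\sup_p\ \limsup_{s\to\infty}\ \Theta_p(s).
\]

\begin{lemma}\label{mono}
If $\vartheta_1<\vartheta_2$ everywhere, then $r(\vartheta_1)\leq r(\vartheta_2)$. Moreover $\min\vartheta\leq r(\vartheta)\leq\max\vartheta$.
\end{lemma}

\pf By subdividing the segment from $\vartheta_1$ to $\vartheta_2$, we may assume that $0<\vartheta_2-\vartheta_1<\pi$. The two fields are then transverse. By (P2), their forward orbits $z_1,z_2$ from a point $p$ never meet again. By (P1), the curves
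\[
C_j(s)=\log|z_j(s)-z_j(0)|+i\,\Theta_j(s),\qquad s>0,
\]
are therefore disjoint and properly embedded in $\C$. Along each of them the real part tends to $-\infty$ as $s\to0$ and to $+\infty$ as $s\to\infty$.

The complement of $C_2$ has two components. On each half-plane $\{\mathrm{Re}\leq K\}$ the imaginary part of $C_2$ is bounded. So the points of these half-planes with sufficiently large imaginary part all lie in one component, which we call upper. A vertical line far to the left meets $C_2$ exactly once, and transversally. It meets $C_1$ below $C_2$, because $\vartheta_1(p)<\vartheta_2(p)$. Hence $C_1$ lies in the other component.

Suppose that $\limsup\Theta_2<\Theta$. For large $K$ the quadrant $\{\mathrm{Re}\geq K,\ \mathrm{Im}\geq\Theta\}$ misses $C_2$ and lies in the upper component. So it misses $C_1$, and $\limsup\Theta_1\leq\Theta$. This proves the first claim. The second follows by comparison with constant functions.\fin

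In particular, the one-sided limits $r(\vartheta\pm0)=\lim_{\varepsilon\downarrow0}r(\vartheta\pm\varepsilon)$ exist. To compare them we need a theorem of Potrie.

\begin{prop}[{\cite[Section 5]{Po}}]\label{potrie}
Let $\cal F$ be a smooth oriented two-dimensional foliation of a three-torus, without Reeb components. Then there are a plane $P\subset\R^3$ and a number $D_0$ such that every leaf of the lift of $\cal F$ to $\R^3$ lies within distance $D_0$ of a translate of $P$.
\end{prop}

\begin{lemma}\label{jump}
Suppose that there is a smooth $\Lambda$-invariant vector field $Y$ on $\R\times\C$, with $dx(Y)=1$, such that $Y$ and $e^{i\vartheta}$ span an integrable distribution. Then
\[
r(\vartheta+0)-r(\vartheta-0)\in\pi\Z .
\]
\end{lemma}

\pf The distribution defines an oriented foliation $\cal F$ of $(\R\times\C)/\Lambda$. Suppose that it has a Reeb component. On the boundary torus, $dx$ is a nowhere vanishing closed form whose period on the meridian is zero. The integral curves of its kernel are then closed and homotopic to the meridian. They are orbits of $e^{i\vartheta}$, and they lift to closed orbits in the planes $\{x\}\times\C$. This contradicts (P1).

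So Proposition \ref{potrie} applies. The function $x$ is unbounded on every lifted leaf, and hence $P$ meets $\{0\}\times\C$ in a line $\R e^{i\theta_0}$. Introduce real coordinates $h,k$ on $\C$ by
\[
z=e^{i\theta_0}(h+ik).
\]
There is a constant $D$ such that $k$ varies by at most $D$ along any orbit of $e^{i\vartheta}$.

Fix $\delta>0$. We claim that, for all sufficiently small $\varepsilon\neq0$, every orbit of $e^{i(\vartheta+\varepsilon)}$ satisfies
\begin{equation}\label{claim}
\limsup_{s\to\infty}\Theta_p(s)\in\theta_0+\pi\Z+[-\delta,\delta].
\end{equation}
The set on the right is closed, so it then contains $r(\vartheta+\varepsilon)$. Since $\delta$ is arbitrary, both one-sided limits lie in $\theta_0+\pi\Z$, and the lemma follows. In the rest of the proof an \emph{arc} is a positively oriented compact piece of an orbit of $e^{i\vartheta}$.

\smallskip\noindent
\emph{Case 1: the increments of $h$ along arcs are bounded below, or are bounded above.}
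Replacing $\theta_0$ by $\theta_0+\pi$ if necessary, assume that they are at least $-B$, where $B\geq0$. Take $K>B+D+1$. By (P1) and compactness of the torus, there is an $N$ such that every orbit reaches distance $K$ from its starting point at some time at most $N$. At that time the increments satisfy $|\Delta k|\leq D$ and $|\Delta h|\geq K-D>B$. Hence $\Delta h\geq K-D$.

For small $\varepsilon$, orbits of $e^{i\vartheta}$ and $e^{i(\vartheta+\varepsilon)}$ with the same starting point stay within distance $1$ up to time $N$. So each forward orbit of $e^{i(\vartheta+\varepsilon)}$ is a concatenation of pieces of length at most $N$, each with
\[
\Delta h\geq K-D-1,\qquad |\Delta k|\leq D+1 .
\]
Its limit directions are within $\arctan\big((D+1)/(K-D-1)\big)$ of $e^{i\theta_0}$. For large $K$ this gives (\ref{claim}).

\smallskip\noindent
\emph{Case 2: the increments of $h$ are unbounded in both directions.}
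We first show that arcs can be moved anywhere with bounded error. The flow of $Y$ preserves both $\cal F$ and the family of planes $\{x\}\times\C$. It therefore maps orbits of $e^{i\vartheta}$ to orbits, and by continuity it preserves their orientation.

Take an arc in $\{x_0\}\times\C$, a number $x_1$ and a vector $v\in\C$. Translate the arc by an element of $\Lambda$ nearest to $(x_1-x_0,v)$. Then move it into $\{x_1\}\times\C$ by the flow of $Y$, which takes a uniformly bounded time. The result is an arc whose $z$-coordinate differs pointwise by at most $D'$ from that of the original arc shifted by $v$. The constant $D'$ depends only on $\Lambda$ and $Y$.

Now let $0<|\varepsilon|<\pi$. Suppose that $\tau$ is a compact piece of an orbit of $e^{i(\vartheta+\varepsilon)}$ with $|\Delta k|>2(D+D')$. Its endpoints lie on opposite sides of a strip $|k-k_0|\leq D+D'$ in its plane. By the previous paragraph, this strip contains an arc which starts below and ends above the range of $h$ on $\tau$. It also contains an arc which starts above and ends below that range.

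The algebraic intersection numbers of $\tau$ with these two arcs are $1$ and $-1$, in some order. But $\tau$ crosses every arc at the same oriented angle $\varepsilon$, so all the intersections have the same sign. This is a contradiction.

Thus $k$ is bounded along each orbit of $e^{i(\vartheta+\varepsilon)}$. By (P1) the only possible limit directions are $\pm e^{i\theta_0}$, and (\ref{claim}) holds.\fin

\section{Structures preserving the foliation by planes}

\begin{prop}\label{vertical}
An Inoue surface of type $S^0$ has no para-hypercomplex structure with $SV=V$.
\end{prop}

\pf Suppose that it has one. Then $b=0$ and $|a|=|f|=1$. Since $a_{\bar z}=0$, fact (c) gives $a=e^{2i\psi(y)}$ for a smooth real function $\psi$. By (d) and (\ref{equiv}), $f=e^{2i\vartheta}$ with $\vartheta$ real and $\Lambda$-invariant, and
\[
\vartheta\circ\gamma=\vartheta+\kappa,\qquad e^{2i\kappa}=\beta/\bar\beta=\beta^2/|\beta|^2,
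\]
for a constant $\kappa$. By (a) we have $2\kappa\notin\pi\Z$.

The involution $S$ acts on $V$ by $\zeta\mapsto f\bar\zeta$, and on $TM/V$ by $\zeta\mapsto a\bar\zeta$. Hence
\[
E_t\cap V=\R\,e^{i(\vartheta+t)},\qquad dw(E_t)=\R\,e^{i(\psi(y)+t)}.
\]
Let $X_t$ be the unique section of $E_t$ with $dw(X_t)=e^{i(\psi+t)}$ and with $dz(X_t)$ orthogonal to $e^{i(\vartheta+t)}$. It is smooth and $\Lambda$-invariant, and it projects to a vector field on $\HH$.

Put $\vartheta_y(x,z)=\vartheta(x+iy,z)$ and
\[
r(y,t)=r(\vartheta_y+t).
\]
By Lemma \ref{mono}, this is finite and non-decreasing in $t$. Call a level $y$ \emph{critical for $t$} if $\psi(y)+t\in\pi\Z$. We establish three properties of $r(y,t)$.

\smallskip\noindent
\emph{1. For all $y$ and $t$,}
\begin{equation}\label{shift}
r(\alpha^2y,t)=r(y,t)+2\kappa .
\end{equation}
The map $\gamma^2$ takes the planes at level $y$ to those at level $\alpha^2y$ by multiplication by $\beta^2=|\beta|^2e^{2i\kappa}$, and $\vartheta\circ\gamma^2=\vartheta+2\kappa$. So it takes oriented orbits to oriented orbits, and adds $2\kappa$ to each of the angles $\Theta_p$.

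\smallskip\noindent
\emph{2. If $[y_0,y_1]$ contains no level critical for $t$, then $r(y_0,t)=r(y_1,t)$.}

Let $\Phi_u$, $0\leq u\leq y_1-y_0$, be the flow of $X_t/\sin(\psi+t)$. It maps the level $y_0$ diffeomorphically onto the level $y_0+u$, and it takes planes $\{w\}\times\C$ to planes. It preserves $E_t$, because it is tangent to this integrable distribution. So it takes oriented orbits of $e^{i(\vartheta+t)}$ to oriented orbits. By $\Lambda$-invariance it moves points a uniformly bounded distance.

Let $p(s)$ be an orbit at level $y_0$. The angle
\[
\arg\big(z(\Phi_up(s))-z(\Phi_up(0))\big)
\]
has a continuous branch on $[0,y_1-y_0]\times[0,\infty)$ which equals $\vartheta(\Phi_up(0))+t$ at $s=0$. For each $u$ this is, up to reparametrisation, the function $\Theta$ of the image orbit. As $s\to\infty$, the length of the chord tends to infinity while its endpoints move a bounded distance with $u$. So the oscillation of the angle in $u$ tends to zero. Corresponding orbits thus have the same upper limit, and we take the supremum over all orbits.

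\smallskip\noindent
\emph{3. If $y$ is critical for $t$, then $r(y,t+0)-r(y,t-0)\in\pi\Z$.}

In this case $E_t$ is tangent to the level $y$, and $dx(X_t)=\pm1$ on it. So Lemma \ref{jump} applies to $\vartheta_y+t$, with $Y=\pm X_t$.

\smallskip
Now choose $t$ such that
\begin{itemize}
\item every point of $-t+\pi\Z$ is a regular value of $\psi$;
\item the levels $1$ and $\alpha^2$ are not critical for $t$;
\item $r(y,\cdot)$ is continuous at $t$ for every rational $y>0$.
\end{itemize}
Almost every $t$ has these properties, by Sard's theorem and monotonicity. Only finitely many levels in $[1,\alpha^2]$ are critical for $t$.

Let $y_*$ be one of them. Choose rationals $y_-<y_*<y_+$ in $(1,\alpha^2)$ such that $\psi$ is strictly monotone on $[y_-,y_+]$ and varies there by less than $\pi/2$. Suppose that $\psi$ is increasing. For small $\varepsilon>0$, the interval $[y_*,y_+]$ contains no level critical for $t+\varepsilon$, and $[y_-,y_*]$ contains none for $t-\varepsilon$. Apply property 2 and let $\varepsilon\to0$. By the choice of $t$,
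\[
r(y_+,t)=r(y_*,t+0),\qquad r(y_-,t)=r(y_*,t-0).
\]
If $\psi$ is decreasing, the two right-hand sides are interchanged. In both cases property 3 gives $r(y_+,t)-r(y_-,t)\in\pi\Z$.

Between critical levels $r(\cdot,t)$ is constant, by property 2. Hence $r(\alpha^2,t)-r(1,t)\in\pi\Z$. By (\ref{shift}) this difference is $2\kappa$, which is not in $\pi\Z$.\fin

\noindent{\bf Proof of Theorem \ref{main}.} Proposition \ref{K3} covers K3 surfaces, and Proposition \ref{null} is part (B).

Suppose that a surface of type $S^0$ has a structure with non-generic holonomy. Then $\rho\not\equiv0$ by (B). By Lemma \ref{hol} and fact (b), a finite cover which is again of type $S^0$ has a parallel complex line subbundle. On this cover $SV=V$ by Lemma \ref{reduce}, and this contradicts Proposition \ref{vertical}.\fin

\noindent{\bf Proof of Corollary \ref{class}.} A cover of degree at most two is para-hyperhermitian and has the same holonomy algebra. It appears in the list of Proposition \ref{known}, and Theorem \ref{main} removes the K3 surfaces and the type $S^0$. A surface of type $S^-$ has a double cover of type $S^+$ \cite{In}. Examples in the five remaining classes are recalled in Section 6.1.\fin

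\section{Examples}

\subsection{The five classes}
Primary Kodaira surfaces carry para-hyperk\"ahler structures \cite{Ka}. For the other classes (compare \cite{DGMY}), take a quotient of a domain in $\C^2$ by complex affine maps whose linear parts are real. Complex conjugation of tangent vectors descends to a para-hypercomplex structure with $\hol=0$. This construction applies to
\begin{itemize}
\item all complex tori;
\item the Hopf surface $(\C^2\setminus0)/\langle2\rangle$;
\item the surfaces of type $S^+$, whose groups are generated by maps $(w,z)\mapsto(\alpha w,z+\nu)$ and $(w,z)\mapsto(w+a_j,z+b_jw+c_j)$ with $\alpha$ and $b_j$ real;
\item the quotient of $\{\mathrm{Im}(z_1\bar z_2)>0\}$ by $G\times\langle2\rangle$, where $G\subset SL(2,\R)$ is a torsion-free cocompact lattice. This surface is properly elliptic with odd $b_1$.
\end{itemize}

\subsection{Products}
On a product of two elliptic curves, put $b=c=0$ and take arbitrary smooth functions $a(w)$ and $f(z)$ of modulus one. Each $E_t$ is a product of line fields, so the structure is para-hypercomplex, and its holonomy is diagonal. By (\ref{dbar}), $\rho\wedge\rho\not\equiv0$ whenever neither $\arg a$ nor $\arg f$ is harmonic. So the hypothesis of Theorem \ref{main}(A) does not imply that of (B).

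The choice $f=e^{2\pi i\,\mathrm{Re}\,z}$ on $\C/(\Z+i\Z)$ has mean zero. So condition (\ref{mean}) is compatible with the local equations when $SV=V$.

\subsection{A twisted structure on $S^0$}
On $\HH\times\C$ take
\[
a=\exp\big(2i\mu\log y/\log\alpha\big),\qquad b=c=0,\qquad f=1,\qquad\mbox{where}\quad e^{2i\mu}=\bar\beta/\beta .
\]
This product structure is $\Lambda$-invariant, and $\gamma^*S=(\bar\beta/\beta)S$. The circle of foliations $E_t$ therefore descends to the Inoue surface as a family, with $\gamma$ permuting its members. So Theorem \ref{main}(A) fails if $S$ is only defined up to a locally constant phase. In the proof, the single-valuedness of $S$ enters through (\ref{shift}), where the same $t$ occurs on both sides.

\begin{thebibliography}{99}
\bibitem{An} A. Andrada, Complex product structures and affine foliations, Ann. Global Anal. Geom. {\bf 27} (2005), 377--405.
\bibitem{BV} N. Bla\v zi\'c and S. Vukmirovi\'c, Four-dimensional Lie algebras with a para-hypercomplex structure, arXiv:math/0310180.
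\bibitem{Bott} R. Bott, On a topological obstruction to integrability, Proc. Sympos. Pure Math. {\bf 16} (1970), 127--131.
\bibitem{Boy} C. P. Boyer, A note on hyperhermitian four-manifolds, Proc. Amer. Math. Soc. {\bf 102} (1988), 157--164.
\bibitem{Br} M. Brunella, Feuilletages holomorphes sur les surfaces complexes compactes, Ann. Sci. \'Ecole Norm. Sup. {\bf 30} (1997), 569--594.
\bibitem{DGMY} J. Davidov, G. Grantcharov, O. Mushkarov and M. Yotov, Compact complex surfaces with geometric structures related to split quaternions, Nuclear Phys. B {\bf 865} (2012), 330--352; arXiv:1205.2580.
\bibitem{Duff} G. F. D. Duff, Limit-cycles and rotated vector fields, Ann. of Math. {\bf 57} (1953), 15--31.
\bibitem{Du} M. Dunajski, The twisted photon associated to hyper-Hermitian four-manifolds, J. Geom. Phys. {\bf 30} (1999), 266--281.
\bibitem{HL} R. Harvey and H. B. Lawson, An intrinsic characterization of K\"ahler manifolds, Invent. Math. {\bf 74} (1983), 169--198.
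\bibitem{In} M. Inoue, On surfaces of class VII$_0$, Invent. Math. {\bf 24} (1974), 269--310.
\bibitem{Ka} H. Kamada, Neutral hyperk\"ahler structures on primary Kodaira surfaces, Tsukuba J. Math. {\bf 23} (1999), 321--332.
\bibitem{Po} R. Potrie, Partial hyperbolicity and foliations in $\mathbb{T}^3$, J. Mod. Dyn. {\bf 9} (2015), 81--121.
\end{thebibliography}
\end{document}
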